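\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pr}[1]{\textnormal{\textsc{#1}}}
\newcommand{\dtfoil}{\pr{DT-FOIL}}
\newcommand{\optdtfoil}{\pr{Opt-DT-FOIL}}
\newcommand{\optfoil}{\pr{Opt-FOIL}}
\newcommand{\comp}{\pr{Comp}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\conp}{\mathrm{coNP}}
\newcommand{\fpnp}{\mathrm{FP}^{\np}}
\newcommand{\fpwit}{\fpnp[\mathrm{wit},\log]}
\newcommand{\collapse}{\conp\subseteq\np/\mathrm{poly}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lt}{\vartriangleleft}

\title{The Optimal Number of SAT Calls to Explain Decision Trees}
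\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the logic \optdtfoil, an explanation for a decision tree is specified by a constraint and a preference order. \citet{ABBCS} proved that every such explanation can be computed with polynomially many calls to a SAT solver. We determine the asymptotically optimal number of calls for every order of the logic. For trees with $n$ features, this number is either bounded, or $(\beta+o(1))\log_2\log_2 n$ for a rational $\beta\geq1$, or $(\alpha+o(1))\log_2 n$ for a rational $\alpha>0$. The case and the constant are computable from the order, and all these rationals occur. The upper bounds hold for every constraint, and also for the more recent logic \optfoil. One fixed constraint gives the matching lower bounds for all orders, unless the polynomial hierarchy collapses. The main ingredient is a theorem that determines the growth rate of the longest chain of any partial order definable in Presburger arithmetic.
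\end{abstract}

\section{Introduction}

\paragraph{Explanations as Queries.}
Formal explainable AI offers many ways to justify a classification, such as minimal sufficient reasons, minimum sufficient reasons, and closest counterfactuals. Some of them are hard to compute even for decision trees \citep{BMPS}. Starting with the logic \pr{FOIL} \citep{ABBPS}, a line of work has studied these notions together, as queries in a single language. In the logic \optdtfoil\ of \citet{ABBCS}, a query $\min[\varphi,\rho]$ asks for a partial instance that satisfies a constraint $\varphi$ and is minimal under a strict partial order $\rho$. The central theorem about this logic places the computation of an answer in $\fpnp$. \citet{Explainer} recently proved the same bound for \optfoil, which applies to more classes of models. To our knowledge, no better general bound is known for either logic.

\paragraph{Counting SAT Calls.}
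The algorithm of \citet{ABBCS} asks a SAT solver to improve the current explanation until it cannot. With $n$ features and an order that has $\ell$ parameters, their analysis allows $(n+1)^{3^{\ell+1}}$ rounds. For particular objectives, far fewer calls are known to suffice. Logarithmically many are enough to optimize a cardinality \citep{Krentel} or to find a solution that is extremal under inclusion \citep{CT,JMS}, and doubly logarithmic numbers of queries arise in approximation \citep{CGL}. The point of a language, however, is that users write their own objectives. We therefore ask: given an arbitrary order of the language, how many calls does it cost?

\paragraph{Theoretical Contributions.}
The answer is governed by the \emph{height} $H_\rho(n)$, the length of a longest chain of $\rho$ in dimension at most $n$. All logarithms are in base $2$.
\begin{itemize}
\item \emph{Upper bound.} Every query $\min[\varphi,\rho]$ can be answered with $\lfloor\log H_\rho(n)\rfloor+1$ calls, which is at most $3^\ell\log(n+1)+1$ (Theorem~\ref{thm:upper} and Proposition~\ref{prop:params}). This also holds for \optfoil.
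\item \emph{Growth of the height.} The function $\log H_\rho(n)$ is bounded, or asymptotic to $\beta\log\log n$, or asymptotic to $\alpha\log n$, where $\beta\geq1$ and $\alpha>0$ are computable rationals (Theorem~\ref{thm:height}). Every such rational occurs (Proposition~\ref{prop:spectrum}).
\item \emph{Lower bound.} There is a constraint $\varphi^*$ such that, for \emph{every} order of unbounded height and every $\varepsilon>0$, the query $\min[\varphi^*,\rho]$ cannot be answered with $(1-\varepsilon)\log H_\rho(n)$ calls unless $\collapse$ (Theorem~\ref{thm:lower}).
\end{itemize}
Together these give our main result, Theorem~\ref{thm:main}, which states the optimal number of calls for each order. They also identify the exact complexity class of the logic (Corollary~\ref{cor:class}).

\paragraph{Techniques and Related Work.}
The upper bound combines binary search with the symmetry argument of \citet{ABBCS} and with the classical translation of cardinality constraints into Presburger arithmetic \citep{FV,KNR}. \citet{Explainer} also use Presburger arithmetic, to decide the validity of atomic sentences. The lower bound adapts the hard/easy argument of \citet{Kadin} and \citet{CK} to solvers that return assignments. The new step there is to encode propositional formulas inside the intervals of an arbitrary order.

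Most of our work goes into the growth of the height. The closest result we know is by \citet{CDZ}, who obtain computable rational exponents for the running time of size-change systems, in which transitions only compare variables. Our relations are transitive, but they may use arbitrary linear constraints. This produces exponents below $1$ and polylogarithmic heights, and our proof is geometric rather than automata-theoretic. For the structure of \emph{linear} orders in Presburger arithmetic, see \citet{PZ}.

\section{Background}

\paragraph{Partial instances and trees.}
A \emph{partial instance} of dimension $n$ is a tuple $x\in\{0,1,\bot\}^n$. Feature $j$ is \emph{defined} in $x$ if $x[j]\neq\bot$, and $|x|$ is the number of defined features. We write $x\subseteq y$ if $y$ agrees with $x$ wherever $x$ is defined, and $x\preceq y$ if $|x|\leq|y|$. The strict versions are $\subset$ and $\prec$. A \emph{decision tree} $\T$ of dimension $n$ is a binary tree whose internal nodes test features, with no feature repeated along a path, and whose leaves are labeled true or false. We identify a node with the partial instance that records the tests leading to it. The predicates $\pr{Node}$ and $\pr{PosLeaf}$ hold for the nodes and the true leaves, respectively.

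\subsection{The logic \optdtfoil}

We recall the definitions of \citet{ABBCS}. An \emph{atomic formula} is any first-order formula over $\{\subseteq,\preceq\}$, with quantifiers ranging over all partial instances of the given dimension. The logic \dtfoil\ closes atomic formulas under Boolean connectives and under quantifiers restricted to $\pr{Node}$ or $\pr{PosLeaf}$. It can express $\pr{Leaf}(x)$, and also $\pr{AllPos}(x)$, which says that every completion of $x$ reaches a true leaf.

An \emph{order} is an atomic formula $\rho[\bar v](x,y)$, with parameters $\bar v=(v_1,\dots,v_\ell)$, that defines a strict partial order for every dimension and every value of $\bar v$. An \optdtfoil\ formula has the form $\Psi=\min[\varphi,\rho]$, where $\varphi[\bar u](x)$ is in \dtfoil\ and $\rho$ is an order. We call $x$ \emph{feasible} if $\T\models\varphi[\bar u](x)$. The formula $\Psi$ is fixed, and inputs have size at least $n$.

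\begin{center}
\fbox{\begin{tabular}{rp{11.5cm}}
\textsc{Problem:} & $\comp(\Psi)$\\
\textsc{Input:} & A decision tree $\T$ and values for $\bar u$ and $\bar v$, all of dimension $n$\\
\textsc{Output:} & A feasible $x$ such that no feasible $y$ satisfies $\rho[\bar v](y,x)$, or \textsc{No} if nothing is feasible
\end{tabular}}
\end{center}

The \emph{length} of a chain is its number of elements. The \emph{height} $H_\rho(n)$ is the maximum length of a chain of $\rho[\bar v]$, over all dimensions up to $n$ and all values of $\bar v$.

\subsection{Algorithms with a SAT solver}

In a \emph{SAT call}, an algorithm submits a propositional formula and receives either a satisfying assignment or the answer that there is none. Our algorithms are deterministic and run in polynomial time. They must be correct, and respect their bounds, whichever assignments are returned.

The search problems solvable with logarithmically many SAT calls form the class $\fpwit\subseteq\fpnp$ \citep[see][]{BKT,JMS}. A \emph{reduction} between search problems maps inputs to inputs, and maps every correct output back to a correct output, both in polynomial time. Our lower bounds assume that $\conp\not\subseteq\np/\mathrm{poly}$, which holds unless the polynomial hierarchy collapses to its third level \citep{Yap}.

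\section{A Better Algorithm for \optdtfoil}

The \emph{column} of a tuple $(x_1,\dots,x_k)$ of partial instances at feature $j$ is $(x_1[j],\dots,x_k[j])$. The \emph{count vector} $\#(x_1,\dots,x_k)\in\N^{3^k}$ records how often each column occurs. For an order $\rho$ with $\ell$ parameters, let $d=3^{\ell+1}$ and define a relation on $\Z^d$ by
\[
z\lt_\rho z'\iff z=\#(\bar v,x)\text{ and }z'=\#(\bar v,y)\text{ for some }\bar v,x,y\text{ with }\rho[\bar v](x,y).
\]
This relation retains all the information about chains. Proofs omitted from the main text are in the supplementary material.

\begin{lemma}\label{lem:counts}
\begin{enumerate}
\item Every atomic formula is equivalent to a computable Presburger formula about the count vector of its free variables.
\item The relation $\lt_\rho$ is a Presburger-definable strict partial order. From a chain $z_1\lt_\rho\dots\lt_\rho z_L$ of count vectors of dimension $n$, one can compute in time polynomial in $n$ a tuple $\bar v$ and a chain $x_1,\dots,x_L$ of $\rho[\bar v]$ with $\#(\bar v,x_i)=z_i$.
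\end{enumerate}
\end{lemma}

The first item recovers the fact that each \dtfoil\ formula can be evaluated in polynomial time.\footnote{\citet{ABBCS} derive this fact from a lemma stating that all large dimensions satisfy the same atomic sentences of a given quantifier rank. Since $\preceq$ can express that the dimension is even, we do not rely on that lemma.} The second lets us replace $\rho$ by a numerical objective: the length of a longest chain ending in $x$. This number can be computed in polynomial time and minimized by binary search.

\begin{theorem}\label{thm:upper}
For every \optdtfoil\ formula $\Psi=\min[\varphi,\rho]$, the problem $\comp(\Psi)$ can be solved with at most $\lfloor\log H_\rho(n)\rfloor+1$ SAT calls. The same holds for any class of models and any constraint $\varphi$ whose evaluation problem is in $\np$.
\end{theorem}

The second sentence covers \optfoil. Its orders are atomic, and its constraints can be evaluated in $\np$ under the hypotheses of the $\fpnp$ theorem of \citet{Explainer}. Next we determine how large the height can be.

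\begin{proposition}\label{prop:params}
Every order with $\ell$ parameters satisfies $H_\rho(n)\leq(n+1)^{3^\ell}$. For each $\ell\geq0$, some order with $\ell$ parameters has height $\Omega(n^{3^\ell})$.
\end{proposition}

\section{The Height of an Order}

The orders $\subset$ and $\prec$ have height $n+1$, and comparing two independent counts lexicographically gives height $\Theta(n^2)$. Other behaviors are possible. The order $2|x|<|y|$, whose minimal feasible elements are the explanations within a factor $2$ of the minimum size, has height $\Theta(\log n)$. On pairs of counts, the order that puts $(a,b)$ below $(a',b')$ when $a<a'$ and $a+b\leq b'$ has height $\Theta(\sqrt n)$.

The following theorem describes all the possibilities. Distances are measured in the maximum norm, and a set is \emph{$s$-separated} if its points are pairwise at distance at least $s$.

\begin{theorem}\label{thm:height}
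Let $\lt$ be a Presburger-definable strict partial order on $\Z^d$, and let $H(N)$ be the maximum length of a chain in $[-N,N]^d$. Exactly one of the following holds, for some constants $c,C>0$ and all large $N$:
\begin{enumerate}
\item[(i)] $H(N)\leq C$;
\item[(ii)] $c\,(\log N/\log\log N)^\beta\leq H(N)\leq C(\log N)^\beta(\log\log N)^C$, for a rational $\beta\geq1$;
\item[(iii)] $c\,N^\alpha\leq H(N)\leq CN^\alpha(\log N)^C$, for a rational $\alpha>0$.
\end{enumerate}
The case and the exponent are computable from a formula for $\lt$. Moreover, in cases (ii) and (iii), for every $\varepsilon>0$ there is $\delta>0$ such that, for all large $N$, the box $[-N,N]^d$ contains an $N^\delta$-separated chain of length at least $H(N)^{1-\varepsilon}$.
\end{theorem}

The proof has two stages. First, at a polylogarithmic loss, we confine a chain to a region in which its steps can be translated freely. There $d+1$ different steps suffice, and the best way of repeating them is a semialgebraic optimization problem. This gives $\alpha$. Second, if $\alpha=0$, a chain can only advance by changing the orders of magnitude of certain linear forms. We show that these changes form another definable order, and the first stage applied to that order gives $\beta$.

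By Lemma~\ref{lem:counts}, the function $H$ of $\lt_\rho$ satisfies
\begin{equation}\label{eq:compare}
H(\lfloor n/d\rfloor)\leq H_\rho(n)\leq H(n).
\end{equation}
So $H_\rho$ obeys the same estimates. We say that $\rho$ is \emph{bounded}, \emph{logarithmic with exponent $\beta$}, or \emph{polynomial with exponent $\alpha$}, according to the case. There are no further restrictions on the exponents.

\begin{proposition}\label{prop:spectrum}
For every rational $\alpha>0$ some order has height $\Theta(n^\alpha)$, and for every rational $\beta\geq1$ some order has height $\Theta((\log n)^\beta)$.
\end{proposition}

\section{Limitations of SAT-Based Algorithms}

A long chain does not obviously make a query hard. The algorithm may return any minimal element, and each call gives it a whole assignment rather than one bit. Nevertheless, a separated chain can be cut into intervals that each contain exponentially many partial instances. We hide one satisfiability problem in each interval and obtain the following.

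\begin{theorem}\label{thm:lower}
There is a \dtfoil\ formula $\varphi^*$ with the following property. Let $\rho$ be an order of unbounded height and let $0<\varepsilon<1$. If $\comp(\min[\varphi^*,\rho])$ can be solved with at most $(1-\varepsilon)\log H_\rho(n)$ SAT calls in all large dimensions $n$, then $\collapse$.
\end{theorem}

The theorem does not depend on the quantifiers over nodes. It also holds for a constraint built from atomic formulas and $\pr{AllPos}$ using only $\wedge$ and $\exists$.

Some complexity assumption is necessary: if $\np=\conp$, then a single call can find an answer together with a certificate of its correctness. Also, the error $\varepsilon\log H_\rho(n)$ cannot be replaced by a constant, even for the order $\subset$.

\begin{proposition}\label{prop:subset}
For every \dtfoil\ formula $\varphi$ and every $c\in\N$, the problem $\comp(\min[\varphi,\subset])$ can be solved with at most $\log n-c$ SAT calls in all large dimensions $n$.
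\end{proposition}

\section{The Optimal Number of Calls and Challenges}

Our main result is the combination of Theorems~\ref{thm:upper}, \ref{thm:height} and~\ref{thm:lower} with Proposition~\ref{prop:params}.

\begin{theorem}\label{thm:main}
Every order $\rho$ with $\ell$ parameters is bounded, logarithmic with a rational exponent $\beta\geq1$, or polynomial with a rational exponent $0<\alpha\leq3^\ell$. The case and the exponent are computable from $\rho$. For every \dtfoil\ formula $\varphi$, the problem $\comp(\min[\varphi,\rho])$ can be solved with, respectively,
\[
O(1),\qquad(\beta+o(1))\log\log n,\qquad(\alpha+o(1))\log n
\]
SAT calls. For $\varphi=\varphi^*$, neither $\beta$ nor $\alpha$ can be replaced by a smaller number unless $\collapse$.
\end{theorem}

In terms of complexity classes, the picture is as follows.

\begin{corollary}\label{cor:class}
\begin{enumerate}
\item For every \optdtfoil\ formula $\Psi$, the problem $\comp(\Psi)$ is in $\fpwit$. It is not $\fpnp$-hard unless $\mathrm{P}^\np=\mathrm{P}^{\np[\log]}$.
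\item If $\rho$ is polynomial, then $\comp(\min[\varphi^*,\rho])$ is $\fpwit$-complete. For every other order it is not, unless $\collapse$.
\end{enumerate}
\end{corollary}

\paragraph{Scope and next steps.}
Our bounds are optimal for each order in the worst case over constraints, and a particular constraint can be easier. For bounded orders we have not determined the exact constant number of calls. We also leave open whether the height in Theorem~\ref{thm:height} is always $\Theta(N^\alpha(\log N)^\gamma)$ for some rationals $\alpha$ and $\gamma$. Finally, our procedure for computing the exponents uses quantifier elimination and exhaustive search, and we make no claim about its efficiency.

\appendix
\section{Supplementary Material}

\paragraph{Organization.}
\begin{itemize}
\item Subsection~\ref{app:tools} lists the standard facts and the atomic formulas that we use.
\item Subsection~\ref{app:upper} proves Lemma~\ref{lem:counts}, Theorem~\ref{thm:upper} and Proposition~\ref{prop:params}.
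\item Subsections~\ref{app:poly} and~\ref{app:log} prove Theorem~\ref{thm:height}.
\item Subsection~\ref{app:spectrum} proves Proposition~\ref{prop:spectrum}.
\item Subsection~\ref{app:lower} proves Theorem~\ref{thm:lower}.
\item Subsection~\ref{app:rest} proves Proposition~\ref{prop:subset} and Corollary~\ref{cor:class}.
\end{itemize}

\subsection{Standard facts and some atomic formulas}\label{app:tools}

Presburger arithmetic, the ordered field of reals, and dense linear orders without endpoints are decidable and have effective quantifier elimination \citep[Chapter~3]{Marker}. For Presburger arithmetic, the result is a Boolean combination of linear inequalities and congruences. We also use that a function $f:(1,\infty)\to(0,\infty)$ definable in the ordered field of reals satisfies $f(N)\sim cN^\alpha$ for some $c>0$ and $\alpha\in\Q$ \citep[see][]{vdD}.

The \emph{flip} of a column exchanges $0$ and $1$ in all its entries. Permuting the features, or flipping one feature in all partial instances, preserves $\subseteq$ and $\preceq$, and hence every atomic formula.

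The relation $\pr{Cons}(x,y)=\exists z\,(x\subseteq z\wedge y\subseteq z)$ is atomic. Following \citet{ABBCS}, we represent a feature by a pair $p,p'$ of inconsistent partial instances, each having a single defined feature. The tests $p\subseteq x_i$ and $p'\subseteq x_i$ then reveal the column of $(x_1,\dots,x_k)$ at this feature, up to a flip. Therefore, if a set $B$ of columns is closed under flips, the following statements are atomic: ``all columns of $\bar x$ are in $B$'', and ``$y$ is defined exactly where the column of $\bar x$ is in $B$''. If the instance $(1,\dots,1)$ is available as a parameter, then $B$ can be arbitrary.

Finally, $|x|+|y|\leq|z|$ is atomic. It says that there are $x',y'\subseteq z$ with no common defined feature such that $|x'|=|x|$ and $|y'|=|y|$.

\subsection{Proofs of Lemma~\ref{lem:counts}, Theorem~\ref{thm:upper} and Proposition~\ref{prop:params}}\label{app:upper}

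\begin{proof}[Proof of Lemma~\ref{lem:counts}]
The first item follows by induction on the formula. The formulas $x\subseteq y$ and $x=y$ say that certain counts are zero, and $x\preceq y$ is a linear inequality between counts. Quantifying over a new partial instance amounts to quantifying over a splitting of each count into three natural numbers. In particular, $\lt_\rho$ is definable.

Suppose that $z\lt_\rho z'$ and $\#(\bar v,x)=z$. Tuples with the same count vector differ by a permutation of the features. Hence there is $y$ with $\rho[\bar v](x,y)$ and $\#(\bar v,y)=z'$. We can find it by trying the polynomially many candidates for $\#(\bar v,x,y)$. Repeating this step lifts every $\lt_\rho$-path to a chain of $\rho[\bar v]$. It follows that $\lt_\rho$ is transitive. It is also irreflexive, since a loop would lift to arbitrarily long chains in a single dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
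Let $h=H_\rho(n)$. There are at most $(n+1)^d$ count vectors of dimension at most $n$, so we can build the order $\lt_\rho$ on them, and compute $h$, in polynomial time. Let $r(x)$ be the maximum length of a $\lt_\rho$-chain that ends in $\#(\bar v,x)$. Then $r$ is computable in polynomial time, $1\leq r(x)\leq h$, and $\rho[\bar v](y,x)$ implies $r(y)<r(x)$. So any feasible $x$ that minimizes $r$ is a correct output.

By the Cook--Levin theorem, one SAT call decides whether some feasible $x$ has $r(x)\leq t$, and returns such an $x$ if there is one. This only requires the evaluation of $\varphi$ to be in $\np$. The least such $t$ is one of $1,\dots,h$, or it does not exist. Binary search distinguishes these $h+1$ outcomes with $\lceil\log(h+1)\rceil=\lfloor\log h\rfloor+1$ calls. We output the partial instance returned by the last successful call, or \textsc{No} if no call succeeded.
\end{proof}

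\begin{proof}[Proof of Proposition~\ref{prop:params}]
Fix $\bar v$. For $a\in\{0,1,\bot\}^\ell$, let $\nu_a(x)$ be the number of features at which the column of $(\bar v,x)$ is $(a,1)$ or its flip. Together with $\bar v$, these $3^\ell$ numbers determine the multiset of columns of $(\bar v,x)$ up to flips. So if $x$ and $y$ have the same numbers, some composition $\pi$ of flips and permutations fixes $\bar v$ and maps $x$ to $y$. If $x$ were below $y$, then $x,\pi x,\pi^2x,\dots$ would be an infinite chain in a finite order. Thus a chain has at most $(n+1)^{3^\ell}$ elements.

For the second claim, compare the vectors $(\nu_a(x))_a$ lexicographically. This order is atomic by Subsection~\ref{app:tools}. If every column occurs at least $\lfloor n/3^\ell\rfloor$ times in $\bar v$, then the numbers $\nu_a(x)$ independently take all values from $0$ to $\lfloor n/3^\ell\rfloor$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:height}: the exponent $\alpha$}\label{app:poly}

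In this subsection and the next, $x$ and $y$ are vectors, and constants may depend on $\lt$.

\paragraph{Normal form.}
Eliminate the quantifiers from the definition of $\lt$, and let $\mu$ be a common modulus of the congruences. On a residue class $r+\mu\Z^d$, the substitution $x=r+\mu x'$ gives an order defined without congruences. Every chain has a $\mu^{-d}$ fraction of its elements in one class, and the substitution changes box sizes and distances only by constant factors. So it suffices to prove the theorem for each class, and then to take the class with the fastest growth.

We may thus assume that $x\lt y$ holds exactly when the vector of signs (in $\{-,0,+\}$) of finitely many forms
\[
A_i(x,y)=\sigma_i(x)+g_i(y-x),\qquad i\in I,
\]
belongs to a given set $\Pi$. Here $\sigma_i$ is affine and $g_i$ is linear, both with integer coefficients. Let $\bar\sigma_i$ be the linear part of $\sigma_i$. By adding forms with $g_i=0$, we assume that the coordinates of $x$ are among the $\sigma_i$.

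\paragraph{Rounding.}
If $U\subseteq\R^d$ is a rational subspace, then $U\cap\Z^d$ is a lattice that spans $U$. So for any finite family of such subspaces we can compute a \emph{rounding constant}, an integer $R\geq1$ with the following property. For every $U$ in the family and every $w\in U$, there is $[w]_U\in U\cap\Z^d$ such that the error $e=[w]_U-w$ satisfies $\|e\|\leq R$, $|g_i(e)|\leq R$ and $|\bar\sigma_i(e)|\leq R$ for all $i$.

\paragraph{Templates.}
In this subsection, $R$ is a rounding constant for all intersections of kernels of the forms $g_i$ and $\bar\sigma_i$. Put $D=d+2$ and $K=4DR$. An index $i$ is \emph{small at $x$} if $|\sigma_i(x)|<K$. A \emph{template} consists of $x,w_0,\dots,w_d\in\R^d$ and reals $m_0,\dots,m_d\geq0$ such that:
\begin{enumerate}
\item[(T1)] there is $x^*\in\Z^d$ such that every $i$ that is small at $x$ satisfies $\sigma_i(x^*)=\sigma_i(x)$ and $\bar\sigma_i(w_j)=0$ for all $j$;
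\item[(T2)] $|\bar\sigma_i(w)|\leq|\sigma_i(x)|/(4D)$ for all $i$ and all $w\in\{w_0,\dots,w_d,\sum_jm_jw_j\}$;
\item[(T3)] for all $i$ and $j$, either $g_i(w_j)=0$ or $|A_i(x,x+w_j)|>|\sigma_i(x)|/2+2R$;
\item[(T4)] for all $j$, the sign vector of $(A_i(x,x+w_j))_{i\in I}$ is in $\Pi$.
\end{enumerate}
The \emph{weight} of the template is $\sum_jm_j$. Let $M(N)$ be the supremum of the weights of the templates with $\|x\|\leq N$, or $0$ if there are none. The next two lemmas show that $M$ approximates $H$.

\begin{lemma}\label{lem:walk}
$H(2N)\geq M(N)-d$. In particular, $M(N)$ is finite.
\end{lemma}

\begin{proof}
Take a template with $\|x\|\leq N$. Let $U$ be the common kernel of the $\bar\sigma_i$ with $i$ small at $x$. Let $U_j$ be the intersection of $U$ with the kernels of those $g_i$ that vanish at $w_j$. By (T1), $x-x^*\in U$ and $w_j\in U_j$. For $t\in\N^{d+1}$, define the integer point
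\[
p(t)=x^*+[x-x^*]_U+\sum_{j=0}^d\,[t_jw_j]_{U_j}.
\]
Let $\lambda$ grow from $0$ to $1$ and set $t_j=\lfloor\lambda m_j\rfloor$, performing simultaneous increments one at a time. This gives a sequence of $1+\sum_j\lfloor m_j\rfloor\geq\sum_jm_j-d$ points $p(t)$. Each of them has the form
\[
p=x+\lambda\sum_jm_jw_j+\sum_j\theta_jw_j+e,
\]
where $0\leq\lambda\leq1$, $|\theta_j|\leq1$, and $e$ is a sum of $D$ rounding errors. If $i$ is small at $x$, then $\sigma_i(p)=\sigma_i(x)$. Otherwise, (T2) gives $|\sigma_i(p)-\sigma_i(x)|\leq|\sigma_i(x)|/4+DR$, and $DR=K/4\leq|\sigma_i(x)|/4$. In both cases,
\begin{equation}\label{eq:stay}
|\sigma_i(p)-\sigma_i(x)|\leq|\sigma_i(x)|/2.
\end{equation}
In particular, $\|p\|\leq2N$.

Now consider consecutive points $p$ and $p+w$, where $t_j$ has been incremented. Then $w\in U_j$ and $|g_i(w)-g_i(w_j)|\leq2R$. If $g_i(w_j)=0$, then $A_i(p,p+w)=\sigma_i(p)$, which by \eqref{eq:stay} has the sign of $\sigma_i(x)=A_i(x,x+w_j)$. Otherwise $A_i(p,p+w)$ is within $|\sigma_i(x)|/2+2R$ of $A_i(x,x+w_j)$, so it has the same sign by (T3). Hence $p\lt p+w$ by (T4). By transitivity, the sequence is a chain.
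\end{proof}

\begin{lemma}\label{lem:template}
$H(N)=O\big((\log N)^{|I|}(M(N)+1)\big)$.
\end{lemma}

\begin{proof}
Take a chain in $[-N,N]^d$. Color each of its points $x$ with the following data, for every $i\in I$.
\begin{itemize}
\item If $i$ is small at $x$: the value $\sigma_i(x)$, and $g_i(x)\bmod4K$.
\item Otherwise: the sign of $\sigma_i(x)$, the largest power $S_i$ of $1+1/(4D)$ that does not exceed $|\sigma_i(x)|$, and $\lfloor8g_i(x)/S_i\rfloor\bmod64$.
\end{itemize}
There are $O((\log N)^{|I|})$ colors. So it suffices to show that $M(N)\geq L-1$ for every monochromatic subchain $x_1\lt\dots\lt x_L$ with $L\geq2$.

The vector $(x_L-x_1)/(L-1)$ is the average of the steps $x_{t+1}-x_t$. By Carath\'eodory's theorem, there are steps $w_0,\dots,w_d$ and reals $m_j\geq0$ with $\sum_jm_j=L-1$ and $\sum_jm_jw_j=x_L-x_1$. We claim that they form a template with $x=x^*=x_1$.

Conditions (T1) and (T2) hold because, along the subchain, $\sigma_i$ is constant if $i$ is small, and varies by at most $S_i/(4D)$ otherwise. For the other conditions, fix a step $w=x_{t+1}-x_t$ and an index $i$. We check the inequality in (T3), and that $A_i(x,x+w)$ has the sign of $A_i(x_t,x_{t+1})$, which gives (T4). If $g_i(w)=0$, both signs are that of $\sigma_i(x)$. If $g_i(w)\neq0$, the coloring leaves three cases. Note that $K\geq12R$, and that $S_i\leq|\sigma_i|<2S_i$ along the subchain when $i$ is not small.
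\begin{itemize}
\item The index $i$ is small and $|g_i(w)|\geq4K$. The two values of $A_i$ are equal, and their absolute value exceeds $3K$.
\item The index $i$ is not small and $|g_i(w)|<S_i/8$. Both signs are that of $\sigma_i(x)$, and $|A_i(x,x+w)|>\frac78|\sigma_i(x)|$.
\item The index $i$ is not small and $|g_i(w)|>7S_i$. Both signs are that of $g_i(w)$, and $|A_i(x,x+w)|>\frac52|\sigma_i(x)|$.
\end{itemize}
In each case, $|A_i(x,x+w)|>|\sigma_i(x)|/2+3K/8>|\sigma_i(x)|/2+2R$.
\end{proof}

\begin{lemma}\label{lem:alpha}
For every order in normal form there is a computable rational $\alpha\geq0$ such that $H(N)=\Omega(N^\alpha)$ and $H(N)=O(N^\alpha(\log N)^{|I|})$.
\end{lemma}

\begin{proof}
In (T1) there are finitely many possibilities for the set of small indices and for the integer values of their forms. For each possibility we can decide whether $x^*$ exists. So we can write a formula over the ordered field of reals that defines the templates, and hence one that defines $M$. Therefore $M(N)+1\sim cN^\alpha$ for some $c>0$ and some rational $\alpha\geq0$. To compute $\alpha$, enumerate the rationals and decide, for each, the sentence stating that $M(N)+1=\Theta(N^\alpha)$. The bounds follow from Lemmas~\ref{lem:walk} and~\ref{lem:template}, and from $H\geq1$ when $\alpha=0$.
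\end{proof}

If $\alpha>0$, we are in case (iii). To obtain a separated chain, select points greedily from a longest chain. Each selected point excludes at most $(2N^\delta+1)^d$ points, so $\delta=\varepsilon\alpha/(2d)$ has the required property.

\subsection{Proof of Theorem~\ref{thm:height}: the exponent $\beta$}\label{app:log}

We keep the normal form and now assume that $\alpha=0$, so that $H$ is at most polylogarithmic. We first cover $\Z^d$ by finitely many regions. In each region, a point splits into blocks that have nearly fixed directions and very different norms.

\paragraph{Frames and regions.}
A \emph{frame} consists of a unimodular change of coordinates, a partition of the new coordinates into blocks $x=(x^0,x^1,\dots,x^k)$, and an integer value $o$ for block $0$. Only block $0$ may be empty. Within a frame we use the maximum norm of the new coordinates, which agrees with the original norm up to constant factors. We now let $R$ be a rounding constant for the subspaces
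\[
U(I_0)=\{w: w^0=0\text{ and }g_i(w)=0\text{ for all }i\in I_0\},\qquad I_0\subseteq I.
\]

A \emph{pattern} consists of sets $J\subseteq\{1,\dots,k\}$ and $I_0\subseteq I$, and signs $b_i\in\{-1,1\}$ for $i\notin I_0$. It defines a rational polyhedron in real variables $x$, $y$ and $(t_j)_{j\in J}$:
\begin{equation}\label{eq:poly}
x^0=o,\qquad y-x\in U(I_0),\qquad b_iA_i(x,y)\geq R+1\ \ (i\notin I_0),\qquad\|y^j-x^j\|\leq t_j\ \ (j\in J).
\end{equation}
Project away $x^0$, $y^0$ and the blocks $y^j$ with $j\in J$. The result is a rational polyhedron in the remaining variables
\[
x^j\ \ (1\leq j\leq k),\qquad y^j\ \ (1\leq j\leq k,\ j\notin J),\qquad t_j\ \ (j\in J),
\]
which we call \emph{components}. Compute a description of this projection by finitely many inequalities $\Phi\geq0$, with $\Phi$ rational and affine. The \emph{critical forms} of the pattern are these forms $\Phi$, together with the forms $\sigma_i(o,x^1,\dots,x^k)$.

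Now take a rational unit vector $\xi_j$ in each block $j\geq1$, a rational $\eta>0$, and an integer $G\geq2$. A nonzero vector $z$ in block $j$ is \emph{aligned} if $z/\|z\|$ is within distance $\eta$ of $\xi_j$. A tuple of components is \emph{spread} if all its $x^j$ and $y^j$ are aligned, all its $t_j$ are positive, every component has norm at least $G$, and the norms of any two components differ by a factor of at least $G$. We call the chosen data \emph{admissible} if, for every pattern, the following hold on spread tuples:
\begin{enumerate}
\item[(A1)] the sign of each critical form depends only on how the components are ordered by norm;
\item[(A2)] each nonconstant critical form has absolute value at least $3(R+1)$.
\end{enumerate}
Put $\Gamma=G^2$. A frame with admissible data defines the \emph{region}
\[
X=\{x\in\Z^d:\ x^0=o,\ \ x^1,\dots,x^k\text{ are aligned},\ \ \|x^1\|\geq\Gamma^3,\ \ \|x^{j+1}\|\geq\Gamma^3\|x^j\|\text{ for }1\leq j<k\}.
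\]
When $k=0$, the region is a single point.

\begin{lemma}\label{lem:cover}
One can compute finitely many regions that cover $\Z^d$.
\end{lemma}

\begin{proof}
Admissibility is a first-order statement about the reals, so we can effectively list all regions $X_1,X_2,\dots$. Whether $X_1,\dots,X_n$ cover $\Z^d$ is a Presburger sentence. It therefore suffices to prove that a finite cover exists.

Suppose not, and pick $x_n\notin X_1\cup\dots\cup X_n$. By diagonalization, pass to a subsequence along which $(1+|f(x_n)|)/(1+|f'(x_n)|)$ converges in $[0,\infty]$ for all integer linear forms $f$ and $f'$. Write $f\lesssim f'$ if the limit is finite. This is a total preorder. Each set $\{f:f\lesssim f'\}$ is a subgroup of the lattice of forms, with torsion-free quotient. These subgroups are nested, so there are finitely many of them, say $W_0\subsetneq\dots\subsetneq W_k$. Here $W_0$ consists of the forms that are bounded along the sequence, and $W_k$ contains all forms.

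Choose a basis of $W_0$ and extend it successively to bases of $W_1,\dots,W_k$. Use these forms as coordinates, with block $j$ consisting of those added for $W_j$. Then $\|x_n^1\|\to\infty$ and $\|x_n^{j+1}\|/\|x_n^j\|\to\infty$ for $j\geq1$. Along a further subsequence, $x_n^0$ is a constant $o$, and $x_n^j/\|x_n^j\|$ has a limit $\zeta_j$ for each $j\geq1$. A nonzero integer form on block $j$ belongs to $W_j\setminus W_{j-1}$, so its absolute value at $x_n$ is $\Theta(\|x_n^j\|)$. Hence no nonzero rational linear form on block $j$ vanishes at $\zeta_j$.

Each critical form of this frame is a constant plus one rational linear summand per component. There are finitely many critical forms. So we can choose $\xi_j$ and $\eta$ with $\|\xi_j-\zeta_j\|<\eta$, in such a way that every nonzero summand on block $j$ has constant sign and is bounded away from zero within distance $\eta$ of $\xi_j$. Now let $G$ be large. On a spread tuple, a nonconstant critical form is then dominated by the nonzero summand whose component has the largest norm. This gives (A1) and (A2). The resulting region contains all but finitely many terms of the subsequence, which contradicts the choice of the $x_n$.
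\end{proof}

\paragraph{The order on magnitudes.}
Fix a region $X$ with $k\geq1$. A pair $x\lt y$ of points of $X$ is \emph{clean} if:
\begin{enumerate}
\item[(C1)] for each $i$, either $g_i(y-x)=0$ or $|A_i(x,y)|\geq R+1$;
\item[(C2)] for distinct $j,j'\geq1$, the norms $\|x^j\|$ and $\|y^{j'}\|$ differ by a factor of at least $\Gamma$;
\item[(C3)] for each $j\geq1$, either $\|y^j-x^j\|\leq\|x^j\|/G$ (block $j$ \emph{stays}), or $\|x^j\|$ and $\|y^j\|$ differ by a factor of at least $\Gamma$ (block $j$ \emph{moves}).
\end{enumerate}
The two options in (C3) exclude each other. The \emph{type} of a clean pair is the order type of the tuple $(\|x^1\|,\dots,\|x^k\|,\|y^1\|,\dots,\|y^k\|)$, after $\|y^j\|$ has been replaced by $\|x^j\|$ for each block that stays. For strictly increasing tuples $\kappa,\kappa'\in\Q_{>0}^k$, we write $\kappa\to\kappa'$ if the order type of $(\kappa,\kappa')$ is the type of some clean pair. The existence of a clean pair of a given type is a Presburger sentence, so $\to$ is computable.

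We will show that chains in $X$ and paths of $\to$ can be converted into each other. We start with a simple observation.

\begin{lemma}\label{lem:random}
Let $Y$ be a finite set, let $a>0$, and let $f,f':Y\to\R$ satisfy $|f(x)-f'(x)|\geq3a$ for all $x\in Y$. Then there is $Y'\subseteq Y$ with $|Y'|\geq|Y|/16$ such that $|f(x)-f'(y)|\geq a$ for all $x,y\in Y'$.
\end{lemma}

\begin{proof}
Partition $\R$ into half-open intervals of length $a$, and color each red or blue, independently and uniformly. Keep $x$ if the interval of $f'(x)$ is red, while the interval of $f(x)$ and its two neighbors are blue. These four intervals are distinct, so $x$ is kept with probability $1/16$. The points that are kept have the required property.
\end{proof}

\begin{lemma}\label{lem:down}
If $X\cap[-N,N]^d$ contains a chain of length $L$, then $\to$ has a path with $\Omega(L)$ points in $\{1,\dots,u\}^k$, where $u=O(\log N)$.
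\end{lemma}

\begin{proof}
We make all pairs of the chain clean by passing a bounded number of times to a constant fraction of its points.

For (C1), fix $i$. If $\sigma_i(o,x^1,\dots,x^k)$ is a constant $\sigma$, we fix the residue of $g_i(x)$ modulo $|\sigma|+R+1$. Otherwise, $|\sigma_i(x)|\geq3(R+1)$ on $X$ by (A2), because the components $x^j$ and $t_j=\|x^j\|/G$, for $1\leq j\leq k$, form a spread tuple. We then apply Lemma~\ref{lem:random} to $f=g_i-\sigma_i$ and $f'=g_i$, noting that $A_i(x,y)=f'(y)-f(x)$.

For (C2), we apply Lemma~\ref{lem:random} to $\log_\Gamma\|x^j\|$ and $\log_\Gamma\|x^{j'}\|$, with $a=1$.

For (C3), let $\gamma$ be the reciprocal of a large integer constant. We confine $x^j/\|x^j\|$ to a set of diameter $\gamma$, and we fix $\lfloor\gamma^{-1}\log_\Gamma\|x^j\|\rfloor$ modulo $2/\gamma$. For two remaining points, either these integers are equal, or the norms of block $j$ differ by a factor of at least $\Gamma$. In the first case block $j$ stays, provided that $\gamma$ is small enough, and the two values of $\lfloor\log_\Gamma\|x^j\|\rfloor$ coincide.

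Let $\kappa(x)=(\lfloor\log_\Gamma\|x^j\|\rfloor)_{1\leq j\leq k}$. For every remaining pair $x\lt y$, the order type of $(\kappa(x),\kappa(y))$ is the type of the pair. So the tuples $\kappa(x)$ form the required path.
\end{proof}

\begin{lemma}\label{lem:up}
There is a constant $C_0$ with the following property. For every path $\kappa_1\to\dots\to\kappa_L$ in $\{1,\dots,u\}^k$ and every $s\geq1$, there is a chain $x_1\lt\dots\lt x_L$ of points of norm $O(s(C_0L)^{2u})$. If the tuples $\kappa_a$ are distinct, then the chain is $s$-separated.
\end{lemma}

\begin{proof}
Let $E=C_0L$, with $C_0$ large, and let $S_j(a)=sE^{2\kappa_a[j]}$. We construct integer points $x_a$ such that $x_a^0=o$ and
\begin{equation}\label{eq:inv}
\|x_a^j-S_j(a)\xi_j\|\leq2a\,S_j(a)/E\qquad(1\leq j\leq k).
\end{equation}
The right-hand side is at most $2S_j(a)/C_0$. So \eqref{eq:inv} implies that $x_a^j$ is aligned and has norm between $S_j(a)/2$ and $2S_j(a)$. This gives the bound on the norms. It also gives the separation, in the original coordinates as well, because $\kappa_a[j]\neq\kappa_{a'}[j]$ forces $\|x_a^j-x_{a'}^j\|\geq sE^2$.

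We obtain $x_1$ by rounding the coordinates of the vectors $S_j(1)\xi_j$. Suppose that $x_a$ has been constructed, and take a clean pair $(\hat x,\hat y)$ whose type is the order type of $(\kappa_a,\kappa_{a+1})$. Consider the pattern in which $J$ is the set of blocks that stay, $I_0=\{i:g_i(\hat y-\hat x)=0\}$, and $b_i$ is the sign of $A_i(\hat x,\hat y)$. Note that $j\in J$ exactly when $S_j(a)=S_j(a+1)$. We compare two tuples of components:
\[
\begin{array}{llll}
\text{old:}\quad&\hat x^j,\quad&\hat y^j\ \ (j\notin J),&\hat t_j=\|\hat x^j\|/G\ \ (j\in J);\\[2pt]
\text{new:}&x_a^j,&y^j=S_j(a+1)\xi_j\ \ (j\notin J),\quad&t_j=S_j(a)/E\ \ (j\in J).
\end{array}
\]
By (C1) and (C3), $(\hat x,\hat y,\hat t)$ satisfies \eqref{eq:poly}. The old tuple is spread, by (C2), (C3) and the definition of $X$, since $\Gamma=G^2$. The new tuple is also spread, since its norms are at least $E$ and differ by factors of at least $E/2$. In both tuples, the vector components are ordered as the type prescribes, and $t_j$ comes immediately below $x^j$.

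By (A1), each critical form has the same sign on the two tuples. Hence the new tuple lies in the projection of \eqref{eq:poly}. That is, the given blocks $y^j$ extend to a real vector $y$ such that $(x_a,y,t)$ satisfies \eqref{eq:poly}. Define
\[
x_{a+1}=x_a+[y-x_a]_{U(I_0)}.
\]
For $i\notin I_0$, we have $b_iA_i(x_a,x_{a+1})\geq1$. For $i\in I_0$, we have $A_i(x_a,x_{a+1})=\sigma_i(x_a)$, which by (A1) has the sign of $\sigma_i(\hat x)=A_i(\hat x,\hat y)$. So the two pairs have the same sign vector, and $x_a\lt x_{a+1}$.

It remains to verify \eqref{eq:inv} for $a+1$. For $j\notin J$, the error is at most $R$. For $j\in J$, the error grows by at most $t_j+R\leq2S_j(a)/E$.
\end{proof}

\paragraph{End of the proof.}
The relation $\to$ has no cycles. Indeed, a cycle could be scaled to integers and then repeated. This would give paths of every length $L$ in a fixed box. By Lemma~\ref{lem:up}, we would get chains of length $L$ and norm $L^{O(1)}$, contradicting $\alpha=0$.

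By quantifier elimination for dense orders, each power of $\to$ is a computable union of order types, and there are finitely many order types. So the transitive closure $\to^+$ is the union of the first $r$ powers, for a computable $r$. It is a strict partial order defined by comparisons between coordinates. Let $H_X(u)$ be the maximum length of a chain of $\to^+$ in $\{1,\dots,u\}^k$. Lemma~\ref{lem:alpha} applies to the restriction of $\to^+$ to integer tuples. It gives a computable rational $\beta_X\geq0$ such that
\[
H_X(u)=\Omega(u^{\beta_X})\qquad\text{and}\qquad H_X(u)\leq u^{\beta_X}(\log u)^{O(1)}.
\]
A chain of $\to^+$ of length $L$ uses at most $kL$ numbers, and only their relative order matters. So it can be placed in $\{1,\dots,kL\}^k$. Hence either $H_X$ is bounded and $\beta_X=0$, or $\beta_X\geq1$. For a region with $k=0$, we set $H_X=1$ and $\beta_X=0$.

Let $\beta$ be the maximum of $\beta_X$ over the regions of Lemma~\ref{lem:cover}. By Lemma~\ref{lem:down},
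\[
H(N)=O\Big(\sum_XH_X(O(\log N))\Big).
\]
If $\beta=0$, then $H$ is bounded, which is case (i). Otherwise $\beta\geq1$, and we have the upper bound of case (ii).

For the lower bound, take a region with $\beta_X=\beta$, and a chain of $\to^+$ of length $\Omega(u^\beta)$ in $\{1,\dots,u\}^k$. Refine each of its steps into at most $r$ steps of $\to$. Each refinement introduces at most $rk$ numbers. Since only order types matter, we can take them to be multiples of $1/(rk+1)$ in the interval $(0,u+1)$. Multiplying by $rk+1$ gives a path in $\{1,\dots,(rk+1)(u+1)\}^k$ with at least $\Omega(u^\beta)$ and at most $ru^k$ points. These points are distinct because $\to$ has no cycles.

Lemma~\ref{lem:up}, with $s=\sqrt N$, turns this path into a $\sqrt N$-separated chain of norm $\sqrt N\,2^{O(u\log u)}$. This is at most $N$ if $u=\lfloor c'\log N/\log\log N\rfloor$ for a small constant $c'>0$. We obtain the lower bound of case (ii), and also the claim about separated chains, with $\delta=1/2$. This proves Theorem~\ref{thm:height}.\qed

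\subsection{Proof of Proposition~\ref{prop:spectrum}}\label{app:spectrum}

Consider a strict partial order on $\N^d$ defined by a Boolean combination of inequalities $a\leq b$ and $a+b\leq c$ between coordinates. Such combinations can also express equality and positivity. Take parameters $v_1,\dots,v_d$, and let $z_j(x)$ count the features on which $x$ and $v_j$ are defined and agree. Comparing the vectors $z(x)$ gives an atomic order, by Subsection~\ref{app:tools}. Its height is at most $H(n)$. It is at least $H(\lfloor n/d\rfloor)$, as we see by defining the $v_j$ on disjoint sets of features. So it suffices to construct orders of this kind on $\N^d$.

\paragraph{Height $\Theta(N^{p/q})$.}
On $\N^q$, let $z\lt z'$ if $z_1<z_1'$ and $z_j+z_{j+1}\leq z'_{j+1}$ for all $1\leq j<q$. This is a strict partial order. Number the elements of a chain starting from $0$. By induction, element $t$ satisfies $z_j\geq\binom tj$ for all $j$, and there is a chain for which equality always holds. So the height is $\Theta(N^{1/q})$. The lexicographic product of $p$ copies has height $\Theta(N^{p/q})$.

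\paragraph{Height $\Theta((\log N)^{p/q})$, for $p\geq q$.}
For $1\leq a\leq p$, let $B_a\subseteq\{1,\dots,p\}$ be the cyclic interval of length $q$ that starts at $a$. Each $j$ belongs to $B_a$ for exactly $q$ values of $a$. A point consists, for each $a$, of nested nonempty intervals $J_{a,1}\supseteq\dots\supseteq J_{a,p}$ of positive integers, given by their endpoints. Vectors that are not of this form are incomparable to everything. We call $j$ the \emph{level} of $J_{a,j}$. Let $J\lt J'$ if there is a level $j$ such that the two points agree at all levels below $j$, and
\[
2\max J_{a,j}\leq\min J'_{a,j}\ \text{ when }j\in B_a,\qquad J_{a,j}=J'_{a,j}\ \text{ when }j\notin B_a.
\]
This is a strict partial order.

For the upper bound, put $J_{a,0}=[1,N]$, and let $\omega(J_{a,j})$ be the number of values of $\lfloor\log t\rfloor$ for $t\in J_{a,j}$. We claim that a chain whose points agree at all levels up to $j$ has length at most $\prod_a\omega(J_{a,j})^{1/q}$. This is clear for $j=p$. To pass from $j$ to $j-1$, cut the chain wherever level $j$ changes. Let $\omega_{a,h}$ be the value of $\omega(J_{a,j})$ in piece $h$. If $j\in B_a$, then $\sum_h\omega_{a,h}\leq\omega(J_{a,j-1})$. For every $a$ we have $\omega_{a,h}\leq\omega(J_{a,j-1})$. By H\"older's inequality with $q$ factors, the length is at most
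\[
\sum_h\prod_a\omega_{a,h}^{1/q}\ \leq\prod_{a:\,j\notin B_a}\max_h\omega_{a,h}^{1/q}\prod_{a:\,j\in B_a}\Big(\sum_h\omega_{a,h}\Big)^{1/q}\leq\ \prod_a\omega(J_{a,j-1})^{1/q}.
\]
The case $j=0$ gives $H(N)\leq(\log N+1)^{p/q}$.

For the lower bound, let $m=\lfloor(\log N)^{1/q}\rfloor$. For $t\in\{0,\dots,m-1\}^p$, let $e_a(t)<m^q$ be the number whose digits in base $m$ are the $t_j$ with $j\in B_a$, where smaller $j$ are more significant. Let $J_{a,j}(t)$ be the smallest interval that contains $2^{e_a(t')}$ for all $t'$ agreeing with $t$ in the first $j$ entries. Listed in the lexicographic order of $t$, these $m^p$ points form a chain with entries at most $N$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $\pr{First}(L,m)$ be the following problem. The input is a list $F_1,\dots,F_L$ of 3-CNF formulas over $m$ variables, each with at most $8m^3$ clauses. The output is the least $i$ such that $F_i$ is satisfiable, together with a satisfying assignment of $F_i$, or \textsc{No} if there is no such $i$. We prove a lower bound for this problem, and then we embed it into an arbitrary order.

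Consider an algorithm that makes at most $q$ SAT calls. By adding a clock and dummy calls, we may assume that it halts in polynomial time and makes exactly $q$ calls, whatever answers it receives. A \emph{run} is a computation in which every positive answer comes with a correct assignment, while negative answers may be false. Runs can be verified in polynomial time. The \emph{value} of a run is the $q$-bit number formed by its answers, with $1$ for a positive answer and with the first answer most significant.

A run of maximum value on a given input has no false answer, so its output is correct. Otherwise, we could correct the first false answer and answer all later calls negatively, which would give a run of larger value.

\begin{lemma}\label{lem:first}
Suppose that, for all large $m$, there are $L\leq m^{O(1)}$ and $q$ with $2^q\leq L$ such that a polynomial-time algorithm with polynomial advice solves $\pr{First}(L,m)$ with $q$ SAT calls. Then $\collapse$.
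\end{lemma}

\begin{proof}
Fix a large $m$. For a list $U$ of $j\leq L$ unsatisfiable formulas, let $V(U)$ be the maximum value of a run over all inputs that begin with $U$. If $j<L$, a \emph{$U$-certificate} for a formula $F$ consists of an input that begins with $(U,F)$, and a run on it that has value $V(U)$ and does not output the index $j+1$. Such a run has maximum value on its input, so its output is correct. Hence a formula with a $U$-certificate is unsatisfiable.

Suppose that an unsatisfiable $F$ has no $U$-certificate. Then $V(U,F)<V(U)$, because a run of value $V(U)$ on an input beginning with $(U,F)$ would be correct, and would therefore be a certificate. Start with the empty list, and append such formulas for as long as possible. Since $0\leq V\leq2^q-1\leq L-1$, we stop at a list $U$ of length less than $L$. Then the formulas with a $U$-certificate are exactly the unsatisfiable ones. Adding $U$ and $V(U)$ to the advice puts the unsatisfiability of 3-CNF formulas in $\np/\mathrm{poly}$.
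\end{proof}

\begin{lemma}\label{lem:embed}
There is a \dtfoil\ formula $\varphi^*$ such that, for every order $\rho$, there is a constant $K$ with the following property. Suppose that we are given $\bar v$ and a chain of $\rho[\bar v]$ in dimension $n$, of length at least $KL$, whose count vectors $\#(\bar v,x)$ are $s$-separated for some $s\geq K(m+\log n)$. Then $\pr{First}(L,m)$ reduces, in time polynomial in $n$, to $\comp(\min[\varphi^*,\rho])$ in dimension $n$.
\end{lemma}

\begin{proof}
\emph{Step 1: large intervals.}
Let $\ell$ be the number of parameters of $\rho$, and let $\chi=3^{\ell+2}$. Take $3L$ consecutive disjoint segments of the chain, each with two endpoints and $3^\chi+1$ interior elements. For a segment with endpoints $e$ and $e'$, partition the features into at most $\chi$ \emph{cells} according to the column of $(\bar v,e,e')$.

We claim that some interior element takes two different values at least $s/(4\chi)$ times each within one cell. Otherwise, every interior element could be made constant on each cell by changing fewer than $s/2$ features. At most $3^\chi$ partial instances are constant on each cell. So two interior elements would differ in fewer than $s$ features, which contradicts the separation of their count vectors.

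Choose such an element in each segment. Keep $L$ of them that have the same value $c$ at feature $1$, and call them $x_1,\dots,x_L$, in increasing order. Thus $x_i$ takes a value $a_i$ on a set $P_i$ and a value $b_i\neq a_i$ on a set $Q_i$, where $P_i$ and $Q_i$ lie in one cell and have size at least $s/(4\chi)$. A permutation of $P_i\cup Q_i$ fixes $\bar v$ and the two endpoints. So it maps $x_i$ to a partial instance that lies strictly between the endpoints and has the same count vector as $x_i$.

\smallskip
\emph{Step 2: the feasible set.}
For $h\in\{0,1\}$, we reserve a set $Y_h$ of $\lceil\log L\rceil$ features, a set $W_h$ of two features, and a set $X_h$ of $\lceil\log(n+8m^3)\rceil$ features. These six sets are disjoint and do not contain feature $1$. Let $Z_h=\{1\}\cup Y_h\cup W_h\cup X_h$ and $Z=Z_0\cup Z_1$. Since $m\leq s\leq n$ and $L\leq(n+1)^{3^\ell}$, we have $|Z|=O(\log n)$. If $K$ is large, then $m+|Z|\leq s/(4\chi)$. In particular, there is room for these sets.

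Choose distinct features $p_{i,1},\dots,p_{i,m}\in P_i\setminus Z$ and $q_{i,1},\dots,q_{i,m}\in Q_i\setminus Z$. For $\tau\in\{0,1\}^m$, obtain $x_i^\tau$ from $x_i$ by exchanging the values at $p_{i,k}$ and $q_{i,k}$ for each $k$ with $\tau_k=0$. Define
\[
D_i=\{x_i^\tau:\tau\text{ satisfies }F_i\}.
\]
By Step 1, if $i<i'$, then every element of $D_i$ is below every element of $D_{i'}$, and the two differ in at least $s>|Z|$ features. A minimal element of $\bigcup_iD_i$ therefore reveals the first satisfiable formula and one of its satisfying assignments. It remains to make $\bigcup_iD_i$ the feasible set.

A \emph{test} is a pair $(a,C)$, where $a\in\{0,1,\bot\}$ and $C$ is a set of features. A partial instance $x$ passes it if $x[j]=a$ for some $j\in C$. The set $D_i$ is defined by the following tests, of which there are at most $n+8m^3$:
\begin{itemize}
\item $(x_i[j],\{j\})$, for each feature $j$ other than the $p_{i,k}$ and $q_{i,k}$;
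\item $(a_i,\{p_{i,k},q_{i,k}\})$ and $(b_i,\{p_{i,k},q_{i,k}\})$, for each $k$;
\item $(a_i,C)$, for each clause of $F_i$, where $C$ contains $p_{i,k}$ if variable $k$ occurs positively in the clause, and $q_{i,k}$ if it occurs negatively.
\end{itemize}
Let $\mathcal C_{i,h}$ consist of those tests of $D_i$ whose features avoid $Z_h$. We claim that $x\in\bigcup_iD_i$ if and only if
\begin{equation}\label{eq:halves}
x[1]=c,\ \text{ and for each $h\in\{0,1\}$ there is $i_h$ such that $x$ passes all tests in $\mathcal C_{i_h,h}$.}
\end{equation}
The condition is clearly necessary. If it holds, then outside $Z$ the partial instance $x$ agrees with an element of $D_{i_0}$ and with an element of $D_{i_1}$. These two elements differ in at most $|Z|$ features, so $i_0=i_1$. Every test of $D_{i_0}$, except the one for feature $1$, avoids $Z_0$ or $Z_1$. Hence $x\in D_{i_0}$.

\smallskip
\emph{Step 3: the tree.}
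The root of $\T$ tests feature $1$. Below its edge labeled $h$, we place a complete tree that tests the features of $Y_h$, then those of $W_h$, and then those of $X_h$. We give the assignments to these sets the following meanings.
\begin{itemize}
\item Each assignment to $Y_h$ names an index $i\leq L$, and every index is named.
\item Three of the assignments to $W_h$ name the three values $a\in\{0,1,\bot\}$.
\item Given $i$ and $a$, each test $(a,C)\in\mathcal C_{i,h}$ is named by its own assignment to $X_h$.
\end{itemize}
Where a test $(a,C)$ has been named, we attach a path that reads the features of $C$. It goes to a true leaf as soon as it reads a $1$, and to a false leaf if it reads only $0$s. All remaining branches end in true leaves. No feature is repeated along a path, and $\T$ has polynomial size.

\smallskip
\emph{Step 4: the formula.}
The parameters of $\varphi^*$ receive $(1,\dots,1)$, $(c,\dots,c)$, and the indicator vectors of $\{1\}$, of the sets $Y_h$ and $X_h$, and of the four individual features of $W_0\cup W_1$. With these parameters, each of the following conditions only restricts the columns that may occur. So each is expressed by a fixed atomic formula.
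\begin{itemize}
\item $\pr{Root}(x)$ says that $x[1]=c$.
\item $\pr{Sel}_h(p)$ says that $p$ is defined exactly on $\{1\}\cup Y_h$, and that $p[1]=h$.
\item $\pr{View}_{h,a}(p,x,t)$ says that $t$ agrees with $p$ on $\{1\}\cup Y_h$, names $a$ on $W_h$, and is undefined on $X_h$, and that for $j\notin Z_h$ we have $t[j]=1$ if $x[j]=a$ and $t[j]=0$ otherwise.
\end{itemize}
Suppose that $p$ satisfies $\pr{Sel}_h$ and names $i$. Then $p$ is a node, and exactly one $t$ satisfies $\pr{View}_{h,a}(p,x,t)$. By the construction of $\T$, $\pr{AllPos}(t)$ holds if and only if $x$ passes all the tests in $\mathcal C_{i,h}$ whose value is $a$. So \eqref{eq:halves} is expressed by
\[
\pr{Root}(x)\wedge\bigwedge_{h\in\{0,1\}}\exists p\,\Big(\pr{Sel}_h(p)\wedge\bigwedge_{a\in\{0,1,\bot\}}\exists t\,\big(\pr{View}_{h,a}(p,x,t)\wedge\pr{AllPos}(t)\big)\Big).
\]
This is the variant mentioned after Theorem~\ref{thm:lower}. To obtain the \dtfoil\ formula $\varphi^*$, we restrict $\exists p$ to $\pr{Node}$, and we replace each subformula $\exists t\,(\cdots)$ by
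\[
\forall y\,\Big(\pr{Node}(y)\to\big(\big[\pr{Leaf}(y)\wedge\exists t\,(\pr{View}_{h,a}(p,x,t)\wedge\pr{Cons}(t,y))\big]\to\pr{PosLeaf}(y)\big)\Big).
\]
The replacement is equivalent because $t$ is unique, and the quantifier $\exists t$ now lies inside an atomic formula. Neither formula depends on $\rho$.
\end{proof}

We can now prove Theorem~\ref{thm:lower}. Let $H$ be the height function of $\lt_\rho$, and take $\delta$ from Theorem~\ref{thm:height} for $\varepsilon/2$. Given a large $m$, let $N=m^{\lceil2/\delta\rceil}$. Then $[-N,N]^d$ contains an $m^2$-separated chain of $\lt_\rho$ of length at least $H(N)^{1-\varepsilon/2}$. By Lemma~\ref{lem:counts}, it lifts to a chain of some $\rho[\bar v]$, in a dimension $n$ with $m^2\leq n\leq dN$. We use $\bar v$ and this chain as advice.

For large $m$ we have $m^2\geq K(m+\log n)$, so Lemma~\ref{lem:embed} applies with $L=\lfloor H(N)^{1-\varepsilon/2}/K\rfloor$. The assumed algorithm then solves $\pr{First}(L,m)$ with $q=\lfloor(1-\varepsilon)\log H_\rho(n)\rfloor$ calls. By \eqref{eq:compare} and Theorem~\ref{thm:height}, we have $H_\rho(n)\leq H(dN)=H(N)^{1+o(1)}$. Since $H(N)\to\infty$, it follows that $2^q\leq L$ for all large $m$. Lemma~\ref{lem:first} gives $\collapse$.\qed

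\subsection{Proofs of Proposition~\ref{prop:subset} and Corollary~\ref{cor:class}}\label{app:rest}

\begin{proof}[Proof of Proposition~\ref{prop:subset}]
Let $b=2^{c+2}$, and cover $\{0,\dots,n\}$ by $\lceil(n+1)/b\rceil$ consecutive intervals of $b$ integers each. Binary search finds the first interval that contains the size of a feasible partial instance, together with such a partial instance $x$, or it finds that nothing is feasible. For large $n$, this takes at most $\log(2n/b)+1=\log n-c$ calls.

Every feasible $y\subseteq x$ has $|y|>|x|-b$. So we can list all of them in polynomial time, by undefining fewer than $b$ features of $x$ in every possible way and evaluating $\varphi$. A smallest one is a correct output.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
Membership follows from Theorem~\ref{thm:upper} and Proposition~\ref{prop:params}. If $\comp(\Psi)$ is $\fpnp$-hard, then every language in $\mathrm{P}^\np$ can be decided with logarithmically many SAT calls. Logarithmically many yes/no queries to $\np$ find the maximum value of a run of this algorithm, and one more query tells whether a run of that value accepts. So $\mathrm{P}^\np=\mathrm{P}^{\np[\log]}$.

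Now let $\rho$ be polynomial. Consider an algorithm that makes a logarithmic number $q$ of SAT calls, together with an input. For each of the $L=2^q$ possible values, the Cook--Levin theorem gives a 3-CNF formula whose satisfying assignments encode the runs with that value. List these formulas by decreasing value, over a common number $m\geq2$ of variables. A solution to $\pr{First}(L,m)$ gives a run of maximum value, and hence a correct output.

To apply Lemma~\ref{lem:embed}, we need to compute a separated chain. Let $n=(mL)^C$ and $s=K(m+\log n)$, where $C$ is a large integer constant. In polynomial time we can compute a longest $\lt_\rho$-chain of dimension at most $n$, select an $s$-separated subchain greedily, and lift it by Lemma~\ref{lem:counts}. The result has length at least $H_\rho(n)/(2s+1)^d$. Since $H_\rho(n)=\Omega(n^\alpha)$, this is at least $KL$ when $C$ is large enough. This proves hardness.

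Finally, $\pr{First}(m,m)$ belongs to $\fpwit$, by binary search. If it reduces to $\comp(\min[\varphi^*,\rho])$ for an order $\rho$ that is not polynomial, then it can be solved with $O(\log\log m)$ SAT calls. By Lemma~\ref{lem:first}, this implies $\collapse$.
\end{proof}

\end{document}
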